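# A Sharp Bound on Multi-Scattering Collisions around Near-Extremal Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles that collide near a rapidly rotating black hole (BH) can have divergent center-of-mass (CM) energy. The possible divergences have been classified by the conserved quantities of the colliding pair, which leaves open whether earlier collisions can prepare the required particles. We bound the CM energy at the end of an arbitrary cascade of collisions and decays in the Kerr geometry. The bound holds at every spin and latitude and does not depend on the number of scatterings. The history of the cascade enters only through the Killing energy stored near the BH. If this energy is bounded, only ingoing particles can source a divergence. The fastest divergences in the existing classification, which approach $(1-a^2/M^2)^{-1/2}$, are then unattainable, and the true ceiling is $(1-a^2/M^2)^{-1/4}$. We prove that the leading coefficient of the bound is optimal near extremality by constructing finite cascades, fed from infinity, that approach it. They do so at every depth in the throat and at every latitude, including the poles.

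## I. Introduction

Bañados, Silk, and West (BSW) showed that two particles falling toward an extremal Kerr black hole (BH) can collide with arbitrarily large center-of-mass (CM) energy [1]. The effect is controlled by

$$X=E-\Omega_{\rm H}L, \tag{1}$$

where $E$ and $L$ are a particle's Killing energy and angular momentum, and $\Omega_{\rm H}$ is the angular velocity of the horizon. A particle with $X=0$ is called critical. Close to extremality, the CM energy of a near-critical and a generic particle grows as an inverse power of $\kappa=\sqrt{1-a^2/M^2}$ [2–4].

Gates organized these examples with a multi-scaling limit in the spin, the collision radius, and the angular momenta [5]. That classification also contains faster, "doubly sourced" divergences. The fastest of them require a particle that is far from critical and is not falling inward. Reference [5] suggests that earlier scatterings may supply particles for further collisions, and leaves the energy of such secondary collisions as an open problem.

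In this paper, we treat cascades with any number of scatterings. Let $\mathcal E_{\max}$ be the largest positive Killing energy that the particles leading up to a collision hold near the BH at any one time. Let $r_\pm=M(1\pm\kappa)$ be the horizon radii. For a collision at $(r_c,\theta_c)$ with total charges $E$ and $X$, we prove an inequality valid at all spins. Near extremality it becomes

$$E_{\rm cm}^2\le \frac{16+\mathcal O(\epsilon)}{1+\cos^2\theta_c}\,\frac{\max(X,0)\,\mathcal E_{\max}}{\epsilon}+4E^2,\qquad \epsilon=\frac{r_c-r_-}{M}. \tag{2}$$

We also prove that the constant 16 cannot be lowered at any latitude. Equation (2) turns the singly sourced formulae of Ref. [5] into a sharp law for arbitrary multi-scattering, and it decides which classes of divergence can occur with bounded energies.

We first describe momenta and cascades in coordinates regular on the horizon (Sec. II). We then derive the bound and apply it to the multi-scaling limit (Sec. III). Next we construct cascades that saturate it (Sec. IV). We close with a discussion of the scope of these results (Sec. V).

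## II. Collision cascades around spinning BHs

We use ingoing Kerr coordinates $(v,r,\theta,\phi)$ with $G_N=c=1$ and $0\le a\le M$. As usual,

$$\Delta=(r-r_+)(r-r_-),\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad \Omega_{\rm H}=\frac{a}{2Mr_+}.$$

A particle of mass $m\geq0$ has $E=-p_v$ and $L=p_\phi$, which we do not rescale by $m$. Its mass shell condition is [6]

$$\Delta y^2-2Py+|\mathbf k|^2+m^2\Sigma=0, \tag{3}$$

where

$$y=p_r,\qquad P=(r^2+a^2)E-aL,\qquad \mathbf k=(p_\theta,k_\phi),\qquad k_\phi=\frac{L}{\sin\theta}-aE\sin\theta .$$

Defining $z=2P-\Delta y$, we have

$$\Sigma m^2=yz-|\mathbf k|^2,\qquad \Sigma E=\tfrac12(\Delta y+z)+a\sin\theta\,k_\phi . \tag{4}$$

The quantities $(y,z,\mathbf k)$ are linear coordinates on momentum space, regular at the future horizon. A momentum is future-directed and causal exactly when $y\ge0$, $z\ge0$, and $yz\ge|\mathbf k|^2$.

An outgoing principal photon has $z=0$ and $\mathbf k=0$, while an ingoing one has $y=0$ and $\mathbf k=0$. We therefore call $y$ the *outgoing momentum*, although ingoing particles carry it too. Both kinds of principal photon move at constant $\theta$. For any photon, $|\mathbf k|$ is conserved.

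We measure time by the Kerr–Schild coordinate $\tau=v-r$, whose level sets are spacelike. Taking half the left side of Eq. (3) as the Hamiltonian gives, in Mino time,

$$\dot r=\Delta y-P=\tfrac12(\Delta y-z),\qquad \dot\theta=p_\theta,\qquad \dot\tau=2Mry+\Sigma E>0, \tag{5}$$

$$\dot y=2rEy-(r-M)y^2-m^2r . \tag{6}$$

We need three consequences of causality. For any number $b$, the covector $dr-b\,d\tau$ has squared norm $\Sigma^{-1}$ times

$$\Delta-4Mrb-(\Sigma+2Mr)b^2=r^2+a^2-\Sigma b^2-2Mr(1+b)^2 .$$

When this is nonpositive, the covector has a single sign on the future cone. The sign can be read off from the ingoing principal ray, which has $dr/d\tau=-1$. Choosing $b=\Delta/(4Mr)$ and then $b=-21/20$, we find

$$\frac{dr}{d\tau}\le\frac{\Delta}{4Mr}\quad (r\ge r_+),\qquad \frac{dr}{d\tau}\ge-\frac{21}{20}\quad(r\ge5M). \tag{7}$$

Also, Eq. (4) and $|k_\phi|\le\sqrt{yz}$ give $\Sigma E\ge\frac12(\Delta-a^2\sin^2\theta)y=\frac12(\Sigma-2Mr)y$. Hence

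$$y\le\tfrac{10}{3}E\qquad(r\ge5M). \tag{8}$$

A *cascade* is a finite collection of future-directed timelike or null geodesic segments in $r\ge r_+$, joined at vertices that conserve four-momentum. Any number of particles may enter or leave a vertex.

A segment that does not begin at a vertex is a *primary*. We require each primary to keep a positive coordinate distance from the horizon as $\tau\to-\infty$. This admits particles from infinity, bound orbiters, and plungers that spiral off circular orbits. It excludes emission from a white hole.

The *ancestors* of a collision are the particles that enter it and, recursively, those that enter any vertex where an ancestor was created. We define the *stored energy* and its peak value by

$$\mathcal E(\tau)=\sum_{\substack{\text{ancestors at time }\tau\\ \text{with } r\le10M}}\max(E_i,0),\qquad \mathcal E_{\max}=\sup_\tau\mathcal E(\tau). \tag{9}$$

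Particles outside $r=10M$ are not counted, nor is debris that has no influence on the collision.

Finally, applying Eq. (4) to the total momentum entering a collision gives

$$\Sigma E_{\rm cm}^2=yz-|\mathbf k|^2 . \tag{10}$$

For two massive particles, the cross term $y_1z_2+y_2z_1$ equals $2m_1m_2\chi$, where $\chi$ is the divergent radial term of Ref. [5]. At bounded $E$ and $L$, the component $z\le 2P$ is bounded near the BH. A large CM energy therefore requires a large $y$.

## III. High-energy collisions after multiple scattering

Grib and Pavlov (GP) proposed that multiple scattering could produce unbounded CM energy around a sub-extremal BH [7]. Krasnikov and Skvortsova (KS) proved that this fails for equatorial particles of bounded energy with one preparatory collision, and argued that it should fail more generally [8].

For extremal BHs, Berti, Brito, and Cardoso considered head-on collisions involving a generic outgoing particle [9]. Leiderschneider and Piran [10] and Zaslavskii [11] showed that creating such a particle in a preceding collision carries a prohibitive cost. Ovcharenko and Zaslavskii classified near-horizon scenarios for general horizons, allowing for external forces [12].

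Chen, Wang, and Shao recently treated arbitrary finite collision networks [13]. They found a quantity, linear in momentum, that cannot increase when $a\le M/\sqrt2$, and used it to exclude net energy extraction at those spins.

We likewise sum a linear quantity over a cascade. Ours is a weighted version of $y$, a particle analogue of the redshift multiplier of Dafermos and Rodnianski [14], which has also been applied to Vlasov matter [15]. The new step is an estimate whose source is only the stored energy and whose leading coefficient is sharp as $\kappa\to0$.

### A. Growth of the outgoing momentum

Consider a collision at $(\tau_c,r_c,\theta_c)$ with $r_+\le r_c\le5M$, and with $r_c>M$ if $a=M$. For $\tau\le\tau_c$, define $\rho$, $\alpha$, and $G$ by

$$\frac{d\rho}{d\tau}=\frac{\Delta(\rho)}{4M\rho},\quad \rho(\tau_c)=r_c,\qquad \alpha=\frac{\rho-M}{2M\rho},\qquad G(\tau)=\exp\Big(-\int_\tau^{\tau_c}\alpha\,d\tau'\Big). \tag{11}$$

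Every ancestor is joined to the collision by a causal curve. Comparing Eqs. (7) and (11), it must satisfy $r\ge\rho(\tau)$. Thus, along every ancestor,

$$0\le\alpha\le\frac{r-M}{2Mr}. \tag{12}$$

If $r_c>r_+$, then $G=\Delta(\rho)/\Delta(r_c)$, and $\rho\to r_+$ in the far past. If $r_c=r_+$, then $\alpha$ is the surface gravity and $G$ is an exponential. In both cases $G\to0$ as $\tau\to-\infty$, and

$$\int_{-\infty}^{\tau_c}G\,d\tau=\frac{2M(r_c+r_+)}{r_c-r_-},\qquad \int_{-\infty}^{\tau_c}\alpha G\,d\tau=1 . \tag{13}$$

Let $\omega(r)$ equal 1 for $r\le5M$, decrease linearly to 0 at $r=10M$, and vanish beyond. We claim that each ancestor obeys

$$\frac{d(\omega y)}{d\tau}+\alpha\,\omega y\le\Big(\frac1M+4\alpha\Big)\max(E,0). \tag{14}$$

First suppose $r\le5M$. Equations (5), (6), and (12) give

$$\dot y+\alpha y\dot\tau\le-(r-M-2Mr\alpha)y^2+(2r+\alpha\Sigma)Ey\le(2r+\alpha\Sigma)Ey .$$

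If $E\le0$, the right side is nonpositive. If $E>0$, then $y/\dot\tau\le1/(2Mr)$, so

$$\frac{dy}{d\tau}+\alpha y\le\Big(\frac1M+\frac{\alpha\Sigma}{2Mr}\Big)E .$$

Since $\Sigma/(2Mr)\le13/5$ for $M\le r\le5M$, the claim follows.

Now suppose $5M\le r\le10M$, where $E>0$. Maximizing Eq. (6) over $y$ gives $\dot y\le r^2E^2/(r-M)$, while $\dot\tau\ge r^2E$. Therefore $dy/d\tau\le E/(4M)$. Using Eqs. (7) and (8) for the other two terms, the left side of Eq. (14) is at most

$$\frac{E}{4M}+\frac1{5M}\cdot\frac{21}{20}\cdot\frac{10}{3}E+\frac{10}{3}\alpha E=\Big(\frac{19}{20M}+\frac{10}{3}\alpha\Big)E .$$

This proves Eq. (14). For $r>10M$ its left side vanishes.

Let $Y(\tau)$ be the sum of $\omega y$ over the ancestors present at time $\tau$. At a vertex, the total $y$ is conserved and every particle has $y\ge0$. Discarding the products that are not ancestors can only lower the sum, so $Y$ never jumps upward. Between vertices,

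$$\frac{d(GY)}{d\tau}\le\Big(\frac1M+4\alpha\Big)G\,\mathcal E(\tau).$$

At early times only primaries are present. They have $y\le2P/\Delta$ with $\Delta$ bounded below, so $Y$ is bounded and $GY\to0$. Integrating, the total outgoing momentum at the collision satisfies

$$y\le\int_{-\infty}^{\tau_c}\Big(\frac1M+4\alpha\Big)G\,\mathcal E\,d\tau\equiv W\bar{\mathcal E},\qquad W=\frac{2(r_c+r_+)}{r_c-r_-}+4 . \tag{15}$$

By Eq. (13), $\bar{\mathcal E}$ is a weighted time average of the stored energy, so $\bar{\mathcal E}\le\mathcal E_{\max}$.

### B. Bound on the CM energy

For the total momentum we have $P=2Mr_+X+(r_c^2-r_+^2)E$. Equation (10) then gives

$$\Sigma E_{\rm cm}^2\le4Mr_+Xy+\big[2(r_c^2-r_+^2)Ey-\Delta y^2\big].$$

The bracket vanishes on the horizon. Elsewhere, maximizing over $y$ shows that it is at most

$$(r_c+r_+)^2\,\frac{r_c-r_+}{r_c-r_-}\,E^2\le4\Sigma E^2 .$$

Inserting Eq. (15), we obtain our main inequality. *For every cascade, every spin $0\le a\le M$, and every collision with $r_+\le r_c\le5M$ and $r_c>r_-$,*

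$$\boxed{\;E_{\rm cm}^2\le\frac{8Mr_+}{r_c^2+a^2\cos^2\theta_c}\Big(\frac{r_c+r_+}{r_c-r_-}+2\Big)\max(X,0)\,\bar{\mathcal E}+4E^2 .\;} \tag{16}$$

No limit has been taken, and the number of vertices does not appear. Since $\kappa\le\epsilon/2$ and $0\le r_c-M\le M\epsilon$, expanding in $\epsilon$ gives Eq. (2).

Two consequences are immediate. First, at fixed $a<M$ we have $W\le4r_+/(r_+-r_-)+4$. The GP mechanism therefore cannot give unbounded CM energy while $E$, $L$, and $\bar{\mathcal E}$ stay bounded, for any inclinations and any number of scatterings. This extends the conclusion of KS under a hypothesis on the stored energy rather than the incident energy.

Second, suppose no ancestor is inside $r=10M$ before the time $\tau_c-D$. Since $G\le1$, Eq. (15) gives $y\le(D/M+4)\mathcal E_{\max}$, and so

$$E_{\rm cm}^2\le\frac{4Mr_+}{\Sigma}\Big(\frac DM+4\Big)\max(X,0)\,\mathcal E_{\max}+4E^2 . \tag{17}$$

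A direct BSW collision is known to need a time proportional to $E_{\rm cm}^2$ [16]. At fixed energies, multiple scattering cannot improve this scaling.

### C. Attainable divergences in the multi-scaling limit

The limit of Ref. [5] sends $\kappa\to0$ with

$$r_c=M(1+R\kappa^{p_c}),\qquad E_i=m_i\mu_i,\qquad L_i=2Mm_i(\mu_i-l_i\kappa^{q_i}), \tag{18}$$

where $0<p_c\le1$ and $q_i\ge0$. A particle sources a divergence when $l_i\ne0$ and $q_i<p_c$. A collision is Type V if both particles move in the same radial direction, Type I if they move in opposite directions, and Type T if one has no radial motion.

For a sourcing particle,

$$P_i=2M^2m_i\big[l_i\kappa^{q_i}+\mathcal O(\kappa^{p_c})\big],$$

and $P_i\ge0$ forces $l_i>0$. Suppose this particle is not ingoing. Equations (5) and (15) then give

$$P_i\le\Delta y_i\le\big[2(r_c^2-r_+^2)+4\Delta\big]\bar{\mathcal E}\le\big[4R+o(1)\big]M^2\kappa^{p_c}\,\bar{\mathcal E}.$$

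Preparing the particle thus requires a divergent stored energy,

$$\bar{\mathcal E}\ge\big[1+o(1)\big]\frac{m_il_i}{2R}\,\kappa^{-(p_c-q_i)} . \tag{19}$$

*With bounded stored energy, every particle that sources a divergence is ingoing.* This settles each class of Ref. [5], as shown in Table I.

| Class | Scaling of $E_{\rm cm}^2$ [5] | Attainable with bounded $\bar{\mathcal E}$? |
|---|---|---|
| Singly sourced, source ingoing | $\kappa^{-(p_c-q_1)}$ | Yes |
| Singly sourced, source not ingoing | $\kappa^{-(p_c-q_1)}$ | No |
| Doubly sourced Type V, both ingoing | $\kappa^{-(q_2-q_1)}$ | Yes |
| Doubly sourced Type V, both outgoing | $\kappa^{-(q_2-q_1)}$ | No |
| Doubly sourced Types T and I | $\kappa^{-(2p_c-q_1-q_2)}$ | No |

*Table I. Classes of divergent collisions after any number of scatterings.*

The two allowed classes occur without prior scattering. Marginally bound equatorial particles with $0\le L/m\le2M$ fall from infinity to the horizon when $a<M$ [2, 7]. Taking $\mu_i=1$ and $0<l_i\le1$ in Eq. (18) therefore realizes any exponents $q_1$ and $q_2$.

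Because $\epsilon\ge2\kappa$, Eq. (2) also shows that no cascade with bounded $E$, $L$, and $\bar{\mathcal E}$ can exceed $E_{\rm cm}\sim(1-a^2/M^2)^{-1/4}$.

## IV. Cascades that saturate the bound

For an equatorial collision of a generic particle with a near-critical one, write $E_{\rm cm}^2\approx\mathcal C\,X\bar{\mathcal E}/\epsilon$. The formulae of Ref. [5] give:

- $\mathcal C=8$ for a plunger from the innermost stable circular orbit;
- $\mathcal C=4(2+\sqrt2)\approx13.7$ for a plunger from the innermost bound circular orbit;
- $\mathcal C\to4(2+\sqrt3)\approx14.9$ for a circular orbiter approaching the photon orbit.

All fall short of 16. Moreover, Harada and Kimura showed that critical geodesics reach an extremal horizon only at latitudes up to $\arccos(\sqrt3-1)\approx43^\circ$ [4]. Zaslavskii found the local conditions for high-energy collisions outside this belt, and suggested multiple scattering as a way to meet them [17].

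In this section we prove that the bound is nevertheless sharp at every latitude.

*Fix $\theta_c\in[0,\pi]$, energies $0<m_1<\mathcal E_0$, and $\delta_0>0$. For every spin and radius $r_c\geq r_+$ with sufficiently small $\epsilon>0$, there is a cascade with $\mathcal E_{\max}\le\mathcal E_0$ whose final collision, at $(r_c,\theta_c)$, has $X=m_1+\mathcal O(\epsilon)$ and*

$$E_{\rm cm}^2\ge\frac{16-\delta_0}{1+\cos^2\theta_c}\,\frac{X\mathcal E_0}{\epsilon}. \tag{20}$$

*All primaries come from infinity. Their total energy and the number of vertices stay bounded as $\epsilon\to0$.*

We set $M=1$ and take $\theta_c\le\pi/2$ by reflection symmetry. Equation (14) shows what the construction must do. Outgoing momentum must be generated at nearly the maximal rate, $dy/d\tau=E$, and then held on an outgoing light ray, where the redshift is least.

### A. Redirecting a photon

At a given event, consider a photon $(y,z,\mathbf k)$ and a desired photon $(y',z',\mathbf k')$ with $y'<y$. Introduce an ingoing principal photon, the *helper*, with

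$$z_h=z'+\frac{|\mathbf k-\mathbf k'|^2}{y-y'},\qquad E_h=\frac{z_h}{2\Sigma}. \tag{21}$$

The leftover momentum $(y-y',\,z+z_h-z',\,\mathbf k-\mathbf k')$ is future-directed and causal. A two-body collision can therefore turn the original photon and the helper into the desired photon plus debris.

A helper can be sent from infinity to any event, and it spends a time less than 10 inside $r=10$. We can thus change a photon's direction at will, at the price of an arbitrarily small fraction of its $y$.

### B. Photon legs in the throat

Introduce a scale $s$ with both $s$ and $\epsilon/s$ small, and write

$$r=1+s\xi,\qquad y=\frac ws,\qquad \tau=\frac{2\sigma}{s},\qquad k=|\mathbf k| .$$

We use two kinds of photon, with $k$ and $w$ of order one.

- An *equatorial* photon has $\theta=\pi/2$ and $\mathbf k=(0,k)$. By Eq. (4), $E=k+\mathcal O(s)$.
- A *meridional* photon has $L=0$. It has $E=P/(r^2+a^2)=\mathcal O(s)$ and $p_\theta=-k+\mathcal O(s^2)$.

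Both have $z=k^2/y=\mathcal O(s)$. If each redirection sacrifices a fixed fraction of $y$, Eq. (21) shows that the helper energies are $\mathcal O(s)$.

On compact sets with $w>0$, Eqs. (5) and (6) converge uniformly, as $s\to0$ and $\epsilon/s\to0$, to

$$\frac{dw}{d\sigma}=2e-\xi w,\qquad \frac{d\xi}{d\sigma}=\frac12\Big(\xi^2-\frac{k^2}{w^2}\Big). \tag{22}$$

Equatorial photons have $e=k$ and constant $\theta$. Meridional photons have $e=0$ and $d\theta/d\sigma=-k/w$. Differentiation shows that

$$A=\frac12\Big(\xi^2w+\frac{k^2}{w}\Big)-2e\xi\quad\text{is constant},\qquad \frac{d(\xi w)}{d\sigma}=-A . \tag{23}$$

Fix $B\ge6$. A *leg* is a solution that starts with $\xi>0$ and $k=B\xi w$. It has $A>0$, so $\xi w$ decreases linearly from $k/B$ to zero.

During this time $w$ stays between positive constants. It grows at a bounded rate if $e=k$, and it decreases but obeys $w\ge k^2/(2A)$ if $e=0$. Hence $\xi$ falls to zero in finite time, with $d\xi/d\sigma<0$ throughout. From $\xi w\le k/B$ we get

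$$\text{equatorial:}\quad \frac{dw}{d\sigma}\ge\Big(2-\frac1B\Big)e,\qquad\qquad \text{meridional:}\quad \Big|\frac{d\ln w}{d\theta}\Big|\le\frac1B . \tag{24}$$

For large $B$, equatorial legs generate $y$ at nearly the maximal rate, and meridional legs carry it in latitude with little loss.

The limiting equations are invariant under

$$(\xi,w,k,\sigma)\to(\lambda_1\xi,\ \lambda_2w,\ \lambda_1\lambda_2k,\ \sigma/\lambda_1).$$

Consequently, every equatorial leg that halves $\xi$ multiplies $w$ by the same factor $g(B)>1$. Every meridional leg that halves $\xi$ changes $\theta$ by the same nonzero angle.

A meridional leg has $|d\theta/d\xi|=k/\sqrt{A^2-k^2\xi^2}$. Followed all the way to $\xi=0$, it covers the angle

$$\arcsin\frac{2B}{1+B^2}=2\arctan\frac1B . \tag{25}$$

### C. Feeders

We first assemble legs using the limiting equations, with $w$ continuous at each junction.

1. Begin with a *seed*, an equatorial photon with $k=B$ passing through $\xi=w=1$. Appendix A shows that it comes from infinity with $E\le2B$. Its $\sigma$-duration inside $r=10$ is at most a constant $C_0$ independent of $s$.
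2. Follow $J$ equatorial legs, each of which halves $\xi$.
3. If $\theta_c=\pi/2$, finish with an equatorial leg to $\xi=0$. Otherwise, take $B$ large enough that $2\arctan(1/B)<\pi/2-\theta_c$. Follow meridional halving legs, shortening the last, until $\theta=\theta_c+2\arctan(1/B)$. Finish with a meridional leg to $\xi=0$, which arrives at $\theta_c$ by Eq. (25).

The chain has finitely many legs. Let $w_1\ge g^J$ be the value of $w$ after its equatorial part. By Eq. (24), the final value $w_{\rm out}$ and the total cost $I=2BC_0+\int e\,d\sigma$, with the integral taken over the legs, satisfy

$$w_{\rm out}\ge \exp\Big(-\frac{\pi}{2B}\Big)w_1,\qquad I\le2BC_0+\frac{w_1}{2-1/B}.$$

Choosing $B$ large and then $J$ large makes $w_{\rm out}/I$ exceed any prescribed number below 2.

To make each junction a physical collision, we multiply $w$ there by $1-\nu$, with $\nu>0$. By the scaling symmetry, this leaves $\xi(\sigma)$ and $\theta(\sigma)$ unchanged. It does not increase $I$, and it multiplies $w_{\rm out}$ by a fixed power of $1-\nu$. For small $\nu$ the ratio $w_{\rm out}/I$ therefore remains above the prescribed number.

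We now repeat the construction with exact Kerr geodesics. Each leg starts with $k=B\xi w$, evaluated on the exact data, and ends at the same value of $\xi$ as before. The last leg ends at any prescribed radius in $[r_+,r_c]$, which corresponds to $0\le\xi\le\epsilon/s$.

There are finitely many legs, and each crosses its final value of $\xi$ transversally. By continuous dependence, the exact chain converges to the limiting one, uniformly in the final radius.

To reach latitude $\theta_c<\pi/2$ exactly, replace $B$ on the last leg by $B'\in[B-1,B+1]$. If $\theta_c=0$, continue $\theta$ through the axis to negative values. The arrival angle is continuous in $B'$. By Eq. (25), it converges uniformly to a strictly monotone function that equals $\theta_c$ at $B'=B$. The intermediate value theorem then supplies a suitable $B'$, and $B'\to B$ uniformly.

A time translation and a rotation move the endpoint to any desired event at that radius and latitude. There, one last helper converts the photon into an outgoing principal photon with $y=w_*/s$, where $w_*$ is a fixed number just below $w_{\rm out}$. We call the whole cascade a *feeder*.

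The feeder's limiting energy profile is bounded by a step function with integral $I$. Choose a continuous, compactly supported $f\ge0$ that strictly exceeds this step function on a neighborhood of the feeder's lifetime, with $\int f\,d\sigma$ close to $I$. The margin absorbs the helper energies and the other vanishing corrections.

We have shown the following. For every $\delta>0$ there exist $w_*$, $f$, and $\gamma>0$ with

$$w_*\ge(2-\delta)\int f\,d\sigma , \tag{26}$$

such that a feeder exists whenever $s\le\gamma$ and $\epsilon/s\le\gamma$. It emits an outgoing principal photon with $y=w_*/s$ at any chosen event with $\theta=\theta_c$ and $r_+\le r\le r_c$. If that event is at $\sigma_e$, the feeder's stored energy is at most $f(\sigma-\sigma_e)$.

### D. Accumulation and final collision

Set $s=\epsilon/\gamma$, and let $\Gamma$ be the outgoing principal null geodesic through the target event. Along $\Gamma$, Eqs. (4) and (5) give

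$$\frac{dr}{d\tau}=\frac{\Delta}{\Delta+4r},\qquad E=\frac{\Delta y}{2\Sigma}.$$

A photon emitted along $\Gamma$ at time $\tau$ arrives with a fraction $G_\Gamma(\tau)\le1$ of its $y$. By Eq. (6), $G_\Gamma$ increases with $\tau$.

For $r_c>r_+$, conservation of $E$ gives $G_\Gamma=(\Delta/\Sigma)/(\Delta/\Sigma)_c$. With $\zeta=(r-r_+)/(r_c-r_+)$, and using $r-r_-\ge\zeta\epsilon$, we find for small $\epsilon$

$$\int_\tau^{\tau_c}G_\Gamma\,d\tau'=\frac{4+\mathcal O(\epsilon)}{\epsilon}\,\big[1-\zeta(\tau)\big],\qquad \frac{d\ln\zeta}{d\tau}\ge\frac{\epsilon\zeta}{5}. \tag{27}$$

For $r_c=r_+$, the ray is a horizon generator. Equation (27) then holds with $\zeta=G_\Gamma=\exp[\epsilon(\tau-\tau_c)/(4r_+)]$. In either case, $\zeta\le\delta$ once $\tau_c-\tau\ge5/(\delta\epsilon)$.

Riemann sums of $f$ converge uniformly under translation. We may therefore choose $h>0$ with $2h\gamma\le\delta$ and

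$$h\sum_{j\in\mathbb Z}f(\sigma+jh)\le(1+\delta)\int f\,d\sigma\qquad\text{for all }\sigma .$$

Send feeders to the events on $\Gamma$ at times $\tau_j=\tau_c-j\tau_*$, where

$$\tau_*=\frac{2h}{s}\le\frac\delta\epsilon,\qquad j=1,\dots,N,\qquad N=\Big\lceil\frac{5}{2\delta h\gamma}\Big\rceil .$$

The number $N$ is independent of $\epsilon$. Multiply every momentum in every feeder by

$$\lambda=\frac{(1-\delta)\,h\,\mathcal E_0}{(1+\delta)\int f\,d\sigma}.$$

The feeders then store at most $(1-\delta)\mathcal E_0$ at any time.

Their emitted photons are collinear, so we merge them into a single *carrier* photon moving along $\Gamma$. By Eq. (26), each feeder adds to the carrier's $y$ the amount

$$\frac{\lambda w_*}{s}\ge\big[1-\mathcal O(\delta)\big]\mathcal E_0\,\tau_* .$$

Since $G_\Gamma$ is increasing, $\tau_*\sum_jG_\Gamma(\tau_j)\ge\int_{\tau_{N+1}}^{\tau_1}G_\Gamma\,d\tau$. Equation (27) then shows that the carrier reaches the target with

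$$y_c\ge\big[1-\mathcal O(\delta)-\mathcal O(\epsilon)\big]\frac{4\mathcal E_0}{\epsilon}. \tag{28}$$

Throughout its motion the carrier has $y\le N\lambda w_*/s=\mathcal O(1/\epsilon)$ and $\Delta\le\epsilon^2$. Its $E$ and $X$ are therefore $\mathcal O(\epsilon)$.

Finally, send in a particle of mass $m_1$ with $E=m_1$, $L=0$, and $p_\theta=0$. It falls from infinity at constant latitude $\theta_c$, with $\dot r^2=2r(r^2+a^2)m_1^2$. It arrives with $z_1=[4+\mathcal O(\epsilon)]m_1$.

This particle spends a bounded time inside $r=10$, whereas the last feeder ends a time $\tau_*\propto1/\epsilon$ before the collision. It therefore overlaps only with the carrier, and $\mathcal E_{\max}\le\mathcal E_0$ for small $\epsilon$.

By Eq. (10), the final collision has

$$E_{\rm cm}^2=m_1^2+\frac{y_cz_1}{\Sigma}\ge\big[1-\mathcal O(\delta)-\mathcal O(\epsilon)\big]\frac{16\,m_1\mathcal E_0}{(1+\cos^2\theta_c)\,\epsilon}.$$

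Choosing $\delta$ small proves Eq. (20). The number of feeders, the number of legs in each, and the factor $\lambda$ are all independent of $\epsilon$. Hence the number of vertices and the injected energy remain bounded. For $r_c>r_+$, the final collision is of Type I.

## V. Naturalness and scope of the bound

Collisions can redistribute the outgoing momentum $y$ but cannot create it. It grows only during free fall, at a rate of at most about $E/M$, and the redshift erases it on a timescale of order $M/\epsilon$. The balance between these two effects gives Eq. (2). Multiple scattering can raise the coefficient above its value for circular orbiters and plungers, and it can carry the BSW effect to the poles. At bounded stored energy it cannot change the exponent.

The stored energy is a property of the whole cascade. At a vertex, the sum of positive energies can increase by no more than the magnitude of the negative energy produced there. Thus $\mathcal E_{\max}$ is at most the positive energy of the primaries plus the total magnitude of the negative energies created. If no product has negative energy, Eq. (16) holds with the injected energy in place of $\bar{\mathcal E}$.

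Repeated Penrose processes can amplify energy [18], and we have not bounded that amplification. Our result shows that exceeding the $\kappa^{-1/2}$ law for $E_{\rm cm}$, at bounded $E$ and $L$, requires the time-averaged stored energy itself to diverge.

The optimality of 16 also refers to stored energy. The saturating cascades pass much more energy through the throat than they hold there at once. We do not claim that 16 is optimal when the total injected energy is fixed instead. These cascades are finely arranged and use vertices constrained only by momentum conservation, so they establish a kinematic limit rather than an astrophysical rate. Finally, we have treated test particles throughout. Radiation and backreaction impose further limits [19].

## Appendix A: The seed photon

Set $M=1$ and consider the equatorial photon with $k=B\ge6$ and $y=1/s$ at $r_0=1+s$. It is ingoing there, because $\Delta y\le s<B^2s=z$.

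By Eq. (4), its energy is $E=B+\mathcal O(s)$, so $\frac34B\le E\le2B$ for small $s$. Also, $P(r_0)\ge z/2=B^2s/2$. For all $r\ge r_0$ it follows that

$$P(r)=P(r_0)+E(r^2-r_0^2)\ge\tfrac32B(r-1).$$

Since $\Delta\le(r-1)^2$,

$$\dot r^2=P^2-\Delta B^2\ge B^2(r-1)^2 .$$

The photon has no turning point outside $r_0$, and so it comes from infinity.

Along its path $z=P+|\dot r|\ge B(r-1)$, which gives $y=B^2/z\le B/(r-1)$. For $r_0\le r\le10$, Eq. (5) then yields

$$\Big|\frac{d\tau}{dr}\Big|=\frac{2ry+r^2E}{|\dot r|}\le\frac{C}{(r-1)^2},$$

with $C$ a numerical constant. The seed therefore spends a time at most $C/s$ in this region, which is a $\sigma$-duration of at most $C_0=C/2$.
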